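\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title[Invariant measure selection for volume preserving systems]{Invariant measure selection by noise\\ Volume preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

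\begin{document}

\begin{abstract}
We add a small noise and a balancing damping to a flow on $\R^d$ which preserves the norm and the volume. We prove that the invariant measures converge in total variation as the perturbation is removed, with no assumption on the orbits of the flow. This holds for every hypoelliptic noise if the vector field is homogeneous and the damping is scalar. It holds for every linear damping if the brackets containing at most two noise fields span. For the three--dimensional model of Mattingly and Pardoux we determine what happens for every additive noise. Two examples show that convergence can fail for a quadratic field which does not preserve volume, and that ``two'' cannot be replaced by ``three''.
\end{abstract}
\maketitle

\section{Introduction}

A conservative system has many invariant measures. A small noise and a damping of matching size usually leave only one. It is natural to ask whether this measure has a limit when the perturbation is switched off. Tightness gives limit points, even for the two--dimensional Navier--Stokes equations \cite{Kuk04}. The difficulty is to show that there is only one.

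The usual method is to average the evolution of the conserved quantities and to study the resulting diffusion, as in \cite{FW,BvR,Kuk13}. Mattingly and Pardoux \cite{MP} did this for a quadratic system in $\R^3$, built in analogy with the Euler equation, with independent noises on the first two coordinates. Their main theorem says that the invariant measures converge weakly to an absolutely continuous limit. They left open the case of noise in the third coordinate. Recently Sznitman and Widmayer \cite{SW} obtained a limiting energy--enstrophy diffusion for systems of Galerkin--Navier--Stokes type, after adding a random stirring of the level sets. This method requires a description of the ergodic components of the fast motion, and none is known for a Galerkin truncation of the Euler equation or for the Lorenz--96 model. For such systems the uniform estimates of Bedrossian and Liss \cite{BL} and of Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} show that the limit points have densities. To our knowledge it was not known that there is only one limit point.

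We prove selection in any dimension, without information on the orbits. The result covers the model of \cite{MP} with noise in the third coordinate, the Lorenz--96 model, and Galerkin truncations of the Navier--Stokes equations with suitable forcing. The convergence is in total variation.

The starting point is to test the Fokker--Planck equation against all first integrals of finite energy, however irregular they may be. For elliptic operators with a large incompressible drift this idea is well established; see \cite{BHN,CKRZ}, and Franke and Sheu \cite{FS} for the limiting diffusion. A degenerate noise creates a new obstacle. The energy controls only the forced directions, while the damping differentiates in all of them. We overcome this in two ways. If the field is homogeneous and the damping is scalar, first integrals can be regularized by dilations. For a general damping we show that the deterministic flow transports regularity at no cost, uniformly in the small parameter. When brackets with two noise fields span, this gives half a derivative in every direction, which is exactly what the damping term needs.

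One might hope that hypoellipticity alone forces selection. This is false, even for volume preserving fields: we give a smooth counterexample in which brackets with three noise fields span. We also show that without volume preservation selection can fail for a quadratic field with isotropic noise. We do not settle the case of a volume preserving quadratic field with non-scalar damping and an arbitrary hypoelliptic noise. We obtain no rate of convergence, and all our results are finite dimensional.

\section{Model System}\label{sec:model}

Let $B$ be a smooth vector field on $\R^d$, with flow $\varphi_t$, such that
\begin{equation}\label{cons}
\xi\cdot B(\xi)=0,\qquad \dv B=0 .
\end{equation}
This is assumed throughout, except in Theorem~\ref{thm:counter}(a) and its proof. For $\e\in(0,1]$ we consider
\begin{equation}\label{sde}
d\xi_t=\big(B(\xi_t)-\e A\xi_t\big)\,dt+\sqrt\e\,\sigma\,dW_t .
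\end{equation}
Here $A$ is a matrix with $\xi\cdot A\xi>0$ for $\xi\ne0$, $\sigma$ is a constant matrix with columns $\sigma_j$, and $W$ is a standard Brownian motion. We write
\[
a=\tr A,\quad D=\sigma^{T}\nabla,\quad L=\tfrac12D\cdot D-A\xi\cdot\nabla,\quad G_\e=B\cdot\nabla+\e L,\quad L_\e=\e^{-1}G_\e .
\]
Thus $G_\e$ generates $\xi_t$, and $L_\e$ generates the fast process $\xi_{t/\e}$. Invariant measures are always probability measures. Norms without subscript and the pairing $\ip{\cdot}{\cdot}$ are those of $L^2(\R^d)$.

We say that the system has \emph{step at most $r$} at $\xi$ if $\R^d$ is spanned at $\xi$ by those iterated Lie brackets of $B,\sigma_1,\sigma_2,\dots$ in which the noise fields occur at least once and at most $r$ times in total. The $\sigma_j$ themselves are included, and $B$ may occur any number of times. By the Jacobi identity one may equally use the brackets of length at most $r$ of the fields $\ad_B^k\sigma_j$, $k\ge0$. We use the following conditions.
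\begin{itemize}
\item[(H)] The step is finite at every point (the parabolic H\"ormander condition).
\item[(S)] $B$ is homogeneous and $A$ is a multiple of the identity.
\item[(T)] The step is at most two at every point.
\end{itemize}

Suppose that $B(\xi)=B(\xi,\xi)$ is quadratic, with $B(\cdot,\cdot)$ symmetric. Then $[v,[w,B]]=2B(v,w)$ for constant fields $v,w$. Hence (H) holds if and only if no proper subspace $E\supset\ran\sigma$ satisfies $B(E)\subset E$. Also, (T) holds if the vectors $\sigma_i$ and $B(\sigma_i,\sigma_j)$ span. The following examples all satisfy \eqref{cons}.

\begin{enumerate}
\item The model of \cite{MP} is
\begin{equation}\label{triad}
B(x,y,z)=(yz,\ xz,\ -2xy),\qquad A=I .
\end{equation}
It satisfies (S). The noise in \cite{MP} is $\sigma=\mathrm{diag}(s_1,s_2,0)$ with $s_1,s_2>0$.
\item The Lorenz--96 model is $B_j=(\xi_{j+1}-\xi_{j-2})\xi_{j-1}$, $j\in\Z/d\Z$, $d\ge4$, with $A=I$. It satisfies (S). Since $B(e_j,e_{j+1})=-\frac12e_{j+2}$, it satisfies (H) when two neighboring sites are forced.
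\item Take the vorticity form of the Euler equation on the square $2$--torus, truncated to the modes $0<|k|_\infty\le N$. With Ekman damping (S) holds, and four suitably chosen real modes suffice for (H) \cite{EM}. With any damping, such as $A=-\Delta$, (T) holds if the $12N-4$ modes with $\min(|k_1|,|k_2|)\le1$ are forced, out of $4N^2+4N$. Indeed, $B(e_j,e_l)$ is a nonzero multiple of $e_{j+l}$ if $j+l$ is retained, $|j|\neq|l|$ and $j,l$ are not collinear. One then uses $(k_1,k_2)=(k_1,0)+(0,k_2)$ off the diagonals, and $(n,n)=(n,1)+(0,n-1)$ and its reflections on them.
\item If $\sigma$ has rank $d$, then (T) holds for every $B$.
\end{enumerate}

\section{Main Results}

\begin{theorem}\label{thm:main}
Assume {\rm(H)}, and either {\rm(S)} or {\rm(T)}. For all small $\e$, equation \eqref{sde} has a unique invariant measure $\mu^\e$. As $\e\to0$, $\mu^\e$ converges in total variation to a probability measure $\mu$ which is invariant under $\varphi_t$. The measure $\mu$ has an almost everywhere positive density $\rho$. This is the only probability density fixed by the operator $R$ of Theorem~\ref{thm:avg}.
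\end{theorem}

The operator $R$ is a resolvent of the averaged dynamics. Fix $\lambda=a+1$. If $\xi_0$ has density $f$, let $R^\e f$ be the density of $\xi_{T/\e}$, where $T$ is an independent exponential time of rate $\lambda$. We extend $R^\e$ linearly to $L^1$. The first integrals of finite energy form the Hilbert space
\[
V=\{u\in L^2:\ Du\in L^2,\ B\cdot\nabla u=0\},
\]
where derivatives are taken in the sense of distributions. Under (S), let $\T$ be the set of compactly supported $\phi\in V$ with $\xi\cdot\nabla\phi\in L^2$. Under (T), let $\T$ be the set of all compactly supported $\phi\in V$. In that case we will see that $V\subset H^{1/2}_{\rm loc}$, so that the last term in \eqref{limiteq} is a pairing of $H^{1/2}$ with $H^{-1/2}$.

\begin{theorem}\label{thm:avg}
Assume {\rm(S)} or {\rm(T)}. For every $f\in L^1$ the limit $Rf=\lim_{\e\to0}R^\e f$ exists in $L^1$. If $f$ is also bounded, then $u=Rf$ is the unique element of $V$ such that
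\begin{equation}\label{limiteq}
\lambda\ip{u-f}{\phi}+\tfrac12\ip{Du}{D\phi}+\ip{u}{A\xi\cdot\nabla\phi}=0\qquad\text{for all }\phi\in\T .
\end{equation}
\end{theorem}

\begin{remark}
Suppose in Theorem~\ref{thm:main} that $B$ is quadratic and $A$ is symmetric. By \cite{BL} the densities of $\mu^\e$ are at most $Ce^{-c|\xi|^2}$, uniformly in $\e$. They therefore converge in every $L^p$, $1\le p<\infty$. Moreover, $\rho$ is then the only bounded probability density in $V$ with $\frac12\ip{D\rho}{D\phi}+\ip{\rho}{A\xi\cdot\nabla\phi}=0$ for all $\phi\in\T$. We do not use this remark below.
\end{remark}

For the model of \cite{MP} we can remove every assumption on the noise.

\begin{theorem}\label{thm:triad}
Consider \eqref{triad} with an arbitrary matrix $\sigma$, and let $E=\ran\sigma$.
\begin{enumerate}
\item[(i)] If $E$ is contained in none of the $x$--axis, the $y$--axis and the two planes $\{x=\pm y\}$, then the conclusions of Theorem~\ref{thm:main} hold.
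\item[(ii)] If $E$ is contained in a coordinate axis, then for every $\e$ the only invariant measure is the centered Gaussian with covariance $\sigma\sigma^T/2$.
\item[(iii)] Otherwise $E$ lies in exactly one plane $\Pi=\{x=\pm y\}$. For small $\e$ there are exactly three ergodic invariant measures, carried by $\Pi$ and by the two open half spaces which it bounds. The last two converge in total variation, to measures equivalent to Lebesgue measure on these half spaces. The first converges weakly to the law of $(0,0,\mp\sqrt S)$. Here, with $c=(\sigma\sigma^T)_{33}$ and $|\sigma|^2=\tr\sigma\sigma^T$, the variable $S$ has the Gamma law of shape $|\sigma|^2/(2c)$ and scale $c$ if $c>0$, and $S=|\sigma|^2/2$ if $c=0$.
\end{enumerate}
\end{theorem}

Case (i) contains $\sigma=\mathrm{diag}(s_1,s_2,s_3)$ whenever at least two of the $s_i$ are nonzero. Case (iii) shows that (H) cannot be dropped from Theorem~\ref{thm:main}. The last theorem concerns the other hypotheses.

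\begin{theorem}\label{thm:counter}
{\rm(a)} There is a quadratic field $B$ on $\R^{24}$ with $\xi\cdot B(\xi)=0$, but $\dv B\not\equiv0$, such that for $A=\sigma=I$ the unique invariant measure of \eqref{sde} has no weak limit as $\e\to0$.

{\rm(b)} There are a smooth field $B$ on $\R^7$ satisfying \eqref{cons} and a matrix $\sigma$, with step at most three everywhere, such that for $A=I$ no family $(\mu^\e)_{0<\e\le1}$ of invariant measures of \eqref{sde} has a weak limit as $\e\to0$.
\end{theorem}

Section~\ref{sec:noise} collects estimates for fixed $\e$. Section~\ref{sec:reg} contains the uniform regularity results. Theorem~\ref{thm:avg} is proved in Section~\ref{sec:fast}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:triad} in Section~\ref{sec:triad}. The two examples are built in Section~\ref{sec:counter}.

We fix a radial smooth probability density $m$ supported in the unit ball, and write $m_t=t^{-d}m(\cdot/t)$. All cutoff functions $\chi$ on $\R^d$ are radial, so that $B\cdot\nabla\chi=0$. By ``$\chi\to1$'' we mean that $\chi=\chi_1(\cdot/n)$ and $n\to\infty$, where $\chi_1\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ on the unit ball. Then $|L\chi|\le C\one_{\{|\xi|\ge n\}}$.

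\section{Invariant Measures and Resolvents with Noise}\label{sec:noise}

Since $\xi\cdot B=0$, we have $L_\e|\xi|^{2n}\le C_n-c|\xi|^{2n}$, with constants independent of $\e$ and $B$. This has the following standard consequences. Solutions are global, invariant measures exist, and their moments are uniformly bounded. Their limit points as $\e\to0$ are invariant under $\varphi_t$. If $\e$ is fixed and $B_n\to B$ locally uniformly, then limit points of invariant measures for $B_n$ are invariant for $B$.

Let $\Phi_t$ be the random flow of \eqref{sde}. Almost surely it is a diffeomorphism from an open set of full measure onto its image, with constant Jacobian $e^{-\e at}$. So absolute continuity is preserved, and $R^\e$ is a positive contraction of $L^1$ which preserves integrals. Also $\|R^\e f\|_\infty\le\frac{\lambda}{\lambda-a}\|f\|_\infty$. By It\^o's formula, $u=R^\e f$ satisfies, in the sense of distributions,
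\begin{equation}\label{res}
L_\e^*u=\lambda(u-f).
\end{equation}

\begin{lemma}\label{l:ac}
Under {\rm(H)}, every invariant measure is absolutely continuous when $\e$ is small.
\end{lemma}
\begin{proof}
For small $\e$ the fields $B-\e A\xi$ and $\sigma_j$ satisfy the bracket condition near the origin. By H\"ormander's theorem \cite{Hor}, invariant measures have densities there. Every invariant measure charges every neighborhood of the origin, since all solutions without noise tend to $0$.

Let $\mu^\e=\mu_{ac}+\mu_s$ be the Lebesgue decomposition of an invariant measure. The image of $\mu_{ac}$ under the semigroup is absolutely continuous and at most $\mu^\e$. It is therefore at most $\mu_{ac}$, and so equal to it. Hence the semigroup fixes $\mu_s$. As $\mu_s$ vanishes near the origin, it is zero.
\end{proof}

Fix convex functions $\beta_n$ on $[0,\infty)$ with $\beta_n(0)=\beta_n'(0)=0$, whose second derivatives are continuous, compactly supported in $(0,\infty)$, and increase to $1/s$. They satisfy
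\begin{equation}\label{betan}
0\le s\beta_n'(s)-\beta_n(s)\le s .
\end{equation}
The next lemma uses the renormalization method of \cite{DL}. Part (ii) is the Fisher information bound familiar from \cite{BBPS}, and (iii) is a logarithmic estimate of Moser type.

\begin{lemma}\label{l:energy}
Let $f$ be a probability density and $u=R^\e f$.
\begin{enumerate}
\item[(i)] If $f$ is bounded, then $\Q(u):=(\lambda-\frac a2)\|u\|^2+\frac12\|Du\|^2\le\lambda\ip fu$.
\item[(ii)] If $u=f$, then $\|D\sqrt u\|^2\le a/2$, and hence $\|Du\|_1\le\sqrt{2a}$.
\item[(iii)] For every ball $O$ and $0<\delta\le\frac12$, $\int_O|D\log(1+u/\delta)|^2\le C_O\log(1/\delta)$, where $C_O$ does not depend on $\e$, $f$ or $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta\in C^2[0,\infty)$ be convex, with $\beta(0)=0$ and $\beta'$ bounded. Put $\gamma(s)=\int_0^s\sqrt{\beta''}$. For smooth $v\ge0$,
\[
L_\e^*\beta(v)=\beta'(v)L_\e^*v+\tfrac12|D\gamma(v)|^2-a\big(v\beta'(v)-\beta(v)\big).
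\]
Take $v=m_t*u$. By \eqref{res} and the Friedrichs commutator lemma, $L_\e^*v\to\lambda(u-f)$ in $L^1_{\rm loc}$ as $t\to0$. Integrating against a cutoff and letting $t\to0$ gives
\begin{equation}\label{renorm}
\tfrac12\int\chi|D\gamma(u)|^2\le\int\beta(u)L\chi+\int\chi\Big[a\big(u\beta'(u)-\beta(u)\big)+\lambda(f-u)\beta'(u)\Big].
\end{equation}
The first term on the right vanishes as $\chi\to1$. For (i), take $\beta(s)=s^2/2$ on the range of $u$. For (ii), take $\beta=\beta_n$, use \eqref{betan}, and note that $\gamma(s)\uparrow2\sqrt s$ as $n\to\infty$.

For (iii), keep $\chi$ fixed and take $\gamma(s)=-\beta(s)=\log(1+s/\delta)$. Then $u\beta'(u)\le0$, $(f-u)\beta'(u)\le1$ and $\gamma(u)\le\log(1/\delta)+\log(1+u)$. The claim follows from \eqref{renorm}.
\end{proof}

\begin{corollary}\label{c:pos}
Let $u$ be an $L^1$ limit of $R^{\e_n}f_n$, where the $f_n$ are probability densities and $\e_n\to0$. Put $\ell_\delta=\log(1+u/\delta)/\log(1/\delta)$. Then $\ell_\delta\to\one_{\{u>0\}}$ and $D\ell_\delta\to0$ in $L^2_{\rm loc}$ as $\delta\to0$. On any connected open set where the step is finite, either $u=0$ a.e.\ or $u>0$ a.e.
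\end{corollary}
\begin{proof}
The estimate in Lemma~\ref{l:energy}(iii) passes to $u$ by lower semicontinuity. Together with dominated convergence this gives the first assertion, and so $D\one_{\{u>0\}}=0$. Multiplying \eqref{res} by $\e_n$ gives $B\cdot\nabla u=0$ in the limit. Thus $u\circ\varphi_t=u$ a.e., and $B\cdot\nabla\one_{\{u>0\}}=0$. A distribution annihilated by $B$ and the $\sigma_j$ is annihilated by their brackets. Its gradient therefore vanishes on any open set where these span.
\end{proof}

\section{Regularity Transported by the Deterministic Dynamics}\label{sec:reg}

\subsection{A smoothing operator}
Suppose that a function is regular along $\sigma_j$ and almost invariant under a map $\Psi$. Then it is almost invariant under the flow of the pulled back field $\Psi^*\sigma_j=(\Psi')^{-1}\sigma_j$. We combine such flows by group commutators, as in \cite{Hor}. It will be essential that the constant $C$ in \eqref{Ma} does not depend on $\tau$.

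\begin{lemma}\label{l:M}
Let $K$ be a closed ball on which the step is at most $r$, and let $O\supset K$ be an open ball centered at the origin. There are integers $n,q$ and constants $C,\tau_0>0$, with $n\tau_0\le1$, having the following property. For each $\tau\in(0,\tau_0]$ there are $C_\tau,\ell_\tau>0$ and a $C^q(\overline O)$--neighborhood $\mathcal U_\tau$ of $(\varphi_{i\tau})_{0\le i\le n}$ such that, for every $(\Psi_i)\in\mathcal U_\tau$ and $0<\ell\le\ell_\tau$, some linear operator $M$ satisfies, for $p=1,2$,
\begin{align}
\|v-Mv\|_{L^p(K)}&\le C\ell^{1/r}\|Dv\|_p+C\sum_i\|v\circ\Psi_i-v\|_{L^p(O)},\label{Ma}\\
\|M\dv w\|_{L^p(K)}&\le C_\tau\ell^{-1}\|w\|_p,\qquad \|Mv\|_{C^1(K)}\le C_\tau\|v\|_{C^1}.\label{Mb}
\end{align}
\end{lemma}
\begin{proof}
Choose $n$ so that the brackets of length at most $r$ of the fields $\ad_B^k\sigma_j$, $k\le n$, span on $K$. The field $\ad_B^k\sigma_j$ is the $k$th derivative of $t\mapsto\varphi_t^*\sigma_j$ at $0$. It is thus a $C^\infty$ limit of difference quotients of mesh $\tau$. So for $\tau\le\tau_0$ the brackets of length at most $r$ of the fields $\varphi_{i\tau}^*\sigma_j$, $0\le i\le n$, span on $K$.

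Take $q$ large and $\mathcal U_\tau$ small. Then the $\Psi_i$ are embeddings with Jacobians in $[\frac12,2]$, and the brackets $Y_I$, $|I|\le r$, of the fields $\Psi_i^*\sigma_j$ span on $K$, uniformly over $\mathcal U_\tau$. The number of words $I$ does not depend on $\tau$.

The flow $T_t$ of $\Psi^*\sigma_j$ satisfies $\Psi\circ T_t=\Psi+t\sigma_j$. Hence
\[
v\circ T_t-v=(v-v\circ\Psi)\circ T_t+\big(v(\cdot+t\sigma_j)-v\big)\circ\Psi+(v\circ\Psi-v).
\]
On a fixed compact neighborhood $K'\subset O$ of $K$, and for small $t$, this gives
\begin{equation}\label{onestep}
\|v\circ T_t-v\|_{L^p(K')}\le C|t|\,\|Dv\|_p+C\|v\circ\Psi-v\|_{L^p(O)}
\end{equation}
with an absolute constant $C$.

For a word $I$ of length $k$, let $C_I(t_1,\dots,t_k)$ be the corresponding iterated group commutator of these flows. It is the identity when one of the $t_i$ vanishes. Therefore
\[
C_I(t)(\xi)=\xi+t_1\cdots t_k\,Z_I(t,\xi),\qquad Z_I(0,\cdot)=\pm Y_I,
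\]
where $Z_I$ is bounded in $C^3$, uniformly over $\mathcal U_\tau$. For $z=(z_I)$ with $|z_I|\le1$, let $\Theta_z$ be the composition, in a fixed order, of the maps $C_I(\ell^{1/k}z_I,\ell^{1/k},\dots,\ell^{1/k})$. Then
\begin{equation}\label{Theta}
\Theta_z(\xi)=\xi+\ell\sum_I\pm z_IY_I(\xi)+O_\tau(\ell^{1+1/r}),
\end{equation}
and the error bound also holds for two derivatives in $z$. Fix a smooth probability density $b$ with compact support in the open cube, and set $Mv=\int v\circ\Theta_z\,b(z)\,dz$.

The map $\Theta_z$ is a composition of a number of flows $T_t$ which does not depend on $\tau$, each with $|t|\le\ell^{1/r}$. If $\ell_\tau$ is small, all partial compositions map $K$ into $K'$ and have Jacobians in $[\frac12,2]$. So \eqref{Ma} follows from \eqref{onestep}. The $C^1$ bound is clear.

Finally, by \eqref{Theta}, for $\xi\in K$ the matrix $\ell^{-1}\partial_z\Theta_z(\xi)$ has a right inverse $P$ with $|P|+|\partial_zP|\le C_\tau$. We have
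\[
(\dv w)\circ\Theta_z=\ell^{-1}\sum_{I,k}P_{Ik}\,\partial_{z_I}(w_k\circ\Theta_z).
\]
An integration by parts in $z$ gives the first bound in \eqref{Mb}.
\end{proof}

We apply the lemma with $\Psi_i=\Phi_{i\tau}$. As $\e\to0$, $\Phi_t\to\varphi_t$ in $C^q(\overline O)$ in probability. So for $\e\le\e_\tau$ the probability that $(\Phi_{i\tau})\in\mathcal U_\tau$ exceeds $\frac12$. Given $v$, Markov's inequality provides a realization in $\mathcal U_\tau$ for which the sum in \eqref{Ma} is at most twice its mean. The resulting $M$ satisfies \eqref{Mb} and
\begin{equation}\label{Mc}
\|v-Mv\|_{L^p(K)}\le C\ell^{1/r}\|Dv\|_p+C\sup_{t\le n\tau}\E\|v\circ\Phi_t-v\|_{L^p(O)}.
\end{equation}

\subsection{Compactness of the invariant densities}
The next result is essentially contained in \cite{BBPS}; see also \cite{BL}. We give a short proof of the local form that we need.

\begin{proposition}\label{p:compact}
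Let $\rho_j$ be invariant densities of \eqref{sde} with $\e=\e_j\to0$. If the step is finite on an open set $\Omega$, then $(\rho_j)$ is relatively compact in $L^1_{\rm loc}(\Omega)$.
\end{proposition}
\begin{proof}
Let $\rho=\rho_j$, $t\le1$ and $c=\e at$. Let $\rho'$ be the density of the image of $\rho\,d\xi$ under $\Phi_t$. Then $\E\rho'=\rho$ and $\int\beta_n(\rho')=e^{-c}\int\beta_n(e^c\rho)$. By \eqref{betan}, the derivative of the last expression in $c$ is at most $1$. Hence
\[
\E\int\big[\beta_n(\rho')-\beta_n(\rho)-\beta_n'(\rho)(\rho'-\rho)\big]\le c .
\]
Monotone convergence gives $\E\int\rho'\log(\rho'/\rho)\le c$. By Pinsker's inequality,
\[
\E\|\rho\circ\Phi_t-\rho\|_1\le e^c\,\E\|\rho'-\rho\|_1+e^c-1\le C\sqrt\e .
\]
Let $K\subset\Omega$ be a closed ball. By compactness the step is at most some $r$ on $K$. We can write $\rho-m_\delta*\rho=\dv w$ with $\|w\|_1\le\delta$. Take $\tau=\tau_0$. Then \eqref{Mb}, \eqref{Mc} and Lemma~\ref{l:energy}(ii) give
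\[
\|\rho-M(m_\delta*\rho)\|_{L^1(K)}\le C\big(\ell^{1/r}+\sqrt\e+\delta/\ell\big),\qquad\|M(m_\delta*\rho)\|_{C^1(K)}\le C_\delta .
\]
Choosing first $\ell$ and then $\delta$ small, we see that $(\rho_j)$ is totally bounded in $L^1(K)$.
\end{proof}

\subsection{Half a derivative at step two}
We recall the elementary commutator bounds. Let $X$ be a smooth field, $\kappa\in C_c^\infty$, $\kappa_t=t^{-d}\kappa(\cdot/t)$ and $t\le1$. Then
\[
[X\cdot\nabla,\kappa_t*]v(\xi)=\int\kappa_t(\xi-\xi')\big(X(\xi)-X(\xi')\big)\cdot\nabla v(\xi')\,d\xi' .
\]
Integrate by parts zero, one or two times. On a bounded set, the $L^2$ norm of the commutator is then at most $Ct\|\nabla v\|$, at most $C\|v\|$, and at most $Ct^{-1}\|w\|$ if $v=\dv w$. Splitting $v$ at the frequency $|k|=1/t$, we obtain
\begin{equation}\label{comm}
\|[X\cdot\nabla,\kappa_t*]v\|_{L^2(O)}\le C\omega_v(t),\qquad\omega_v(t):=\big\|\min\big(t|k|,(t|k|)^{-1}\big)\hat v(k)\big\| .
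\end{equation}

\begin{proposition}\label{p:half}
Assume {\rm(T)}. For every ball there are $C,\e_0>0$ such that, for all $v\in L^2$ supported in that ball, all $0\le\e\le\e_0$ and all $N\ge1$,
\[
\mathcal N^2:=\int\min(|k|,N^2)\,|\hat v(k)|^2dk\le C\big(\|v\|^2+\|Dv\|^2+N^2\|G_\e^*v\|^2\big).
\]
In particular $V\subset H^{1/2}_{\rm loc}$.
\end{proposition}
\begin{proof}
Let $K$ contain the $1$--neighborhood of the ball, and take $O$ as in Lemma~\ref{l:M}. In this proof we multiply the drift of \eqref{sde} by a cutoff equal to $1$ near $\overline O$. This changes neither \eqref{Mc} nor the action of $G_\e^*$ on functions supported in $K$. The flow now has Jacobian $e^{O(s)}$ at time $s$, and its semigroup $P_s$ is bounded on $L^2$ for $s\le1$. For $h\in C_c^\infty$ supported in $K$ and $s\le1$,
\begin{equation}\label{almost}
\begin{split}
\E\|h\circ\Phi_s-h\|^2&=\E\|h\circ\Phi_s\|^2-\|h\|^2-2\int_0^s\ip{G_\e^*h}{P_{s'}h}\,ds'\\
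&\le Cs\big(\|h\|^2+\|G_\e^*h\|^2\big).
\end{split}
\end{equation}

Let $\kappa=\Delta m$, and write $g_t=\kappa_t*g$ for any $g\in L^2$. By Plancherel's theorem, $\int_0^\infty\|g_t\|^2dt/t=C\|g\|^2$. Also $\|v_t\|\le C\omega_v(t)$, and $v_t=\dv w$ with $\|w\|\le Ct\,\omega_v(t)$. Since
\[
G_\e^*=-(B-\e A\xi)\cdot\nabla+\tfrac\e2D\cdot D+\e a,
\]
the bound \eqref{comm} gives $\|G_\e^*v_t\|\le\|(G_\e^*v)_t\|+C\omega_v(t)$ for $t\le1$.

Let $\Lambda\ge1$ and $t\le t_0:=\min(1,\ell_\tau/\Lambda)$. We apply \eqref{Mb}, \eqref{Mc} and \eqref{almost} to $v_t$, with $p=r=2$ and $\ell=\Lambda t$. For $\e\le\e_\tau$ we get
\begin{equation}\label{band}
\|v_t\|\le C\sqrt{\Lambda t}\,\|(Dv)_t\|+C\|(G_\e^*v)_t\|+\big(C\sqrt\tau+C_\tau/\Lambda\big)\omega_v(t).
\end{equation}
Put $W(t)=\min(1/t,N^2)$. This function is decreasing, and $tW(t)$ is increasing. Plancherel's theorem therefore gives
\[
\int_0^\infty W(t)\,\omega_v(t)^2\,\frac{dt}t\le C\mathcal N^2,\qquad\int_0^{t_0}W(t)\|v_t\|^2\,\frac{dt}t\ge c\,\mathcal N^2-\frac C{t_0}\|v\|^2,
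\]
with $c,C$ depending only on $m$. Square \eqref{band} and integrate it against $W(t)\,dt/t$ over $(0,t_0)$:
\[
\mathcal N^2\le Ct_0^{-1}\|v\|^2+C\Lambda\|Dv\|^2+CN^2\|G_\e^*v\|^2+C\big(\tau+C_\tau^2/\Lambda^2\big)\mathcal N^2 .
\]
Here $\mathcal N$ is finite, and $C$ does not depend on $\tau$ or $\Lambda$. We absorb the last term by taking $\tau$ small and then $\Lambda$ large.

For the final assertion, take $\e=0$ and $v=\chi u$ with $u\in V$, and let $N\to\infty$.
\end{proof}

\section{The Fast Dynamics}\label{sec:fast}

\begin{lemma}\label{l:identity}
Assume {\rm(S)} or {\rm(T)}. If $f\in L^2$ and $u\in V$ satisfies \eqref{limiteq}, then $\Q(u)=\lambda\ip fu$. In particular \eqref{limiteq} has at most one solution in $V$.
\end{lemma}
\begin{proof}
Under (T), take $\phi=\chi^2u$. The identity $\ip v{A\xi\cdot\nabla v}=-\frac a2\|v\|^2$ extends by density to compactly supported $v\in H^{1/2}$. Therefore
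\[
\ip u{A\xi\cdot\nabla(\chi^2u)}=-\tfrac a2\|\chi u\|^2+\int u^2\chi\,A\xi\cdot\nabla\chi ,
\]
and we let $\chi\to1$.

Under (S), consider the dilations $U_su=e^{sd/2}u(e^s\,\cdot)$. They are unitary on $L^2$. By homogeneity they preserve $V$, and they are strongly continuous on it. Let $b$ be an even, smooth, compactly supported probability density on $\R$, and put $\phi=\int b(s)U_su\,ds\in V$. Then
\[
(\xi\cdot\nabla+\tfrac d2)\phi=-\int b'(s)\,U_su\,ds\in L^2 .
\]
This function is orthogonal to $u$, because $b'$ is odd and $s\mapsto\ip u{U_su}$ is even. As $A=\frac adI$, we get $\ip u{A\xi\cdot\nabla\phi}=-\frac a2\ip u\phi$. Now use $\chi\phi\in\T$ in \eqref{limiteq}, let $\chi\to1$, and let $b$ concentrate at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $f$ be a bounded probability density, and put $u_\e=R^\e f$. By Lemma~\ref{l:energy}(i), any sequence $\e\to0$ has a subsequence along which $u_\e\rightharpoonup u$ and $Du_\e\rightharpoonup Du$ in $L^2$. Multiplying \eqref{res} by $\e$ shows that $u\in V$. Let $\phi\in\T$ and $\phi^\delta=m_\delta*\phi$. By \eqref{res},
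\begin{equation}\label{tested}
\lambda\ip{u_\e-f}{\phi^\delta}+\tfrac12\ip{Du_\e}{D\phi^\delta}+\ip{u_\e}{A\xi\cdot\nabla\phi^\delta}=\e^{-1}\ip{u_\e}{B\cdot\nabla\phi^\delta}.
\end{equation}

Under (S), the Friedrichs lemma gives $B\cdot\nabla\phi^\delta\to0$ and $\xi\cdot\nabla\phi^\delta\to\xi\cdot\nabla\phi$ in $L^2$. We let $\delta\to0$ and then $\e\to0$, and obtain \eqref{limiteq}.

Under (T), take $\delta=\e^2$. Since $\phi\in H^{1/2}$, dominated convergence gives $\omega_\phi(\delta)=o(\delta^{1/2})$. By \eqref{comm} and $B\cdot\nabla\phi=0$,
\begin{equation}\label{phid}
\|B\cdot\nabla\phi^\delta\|=o(\e),\qquad\|\nabla\phi^\delta\|\le C\delta^{-1}\omega_\phi(\delta)=o(1/\e).
\end{equation}
So the right side of \eqref{tested} tends to zero. Let $\chi=1$ near the support of $\phi$. The function
\[
L_\e^*(\chi u_\e)=\lambda\chi(u_\e-f)+D\chi\cdot Du_\e+u_\e\big(\tfrac12D\cdot D\chi+A\xi\cdot\nabla\chi\big)
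\]
is bounded in $L^2$. Apply Proposition~\ref{p:half} to $\chi u_\e$ with $N=1/\e$, and split at the frequency $|k|=\e^{-2}$. This gives
\[
\chi u_\e=u_\e'+u_\e'',\qquad\|u_\e'\|_{H^{1/2}}\le C,\qquad\|u''_\e\|\le C\e .
\]
By \eqref{phid}, $\ip{u_\e''}{A\xi\cdot\nabla\phi^\delta}\to0$. Moreover $u'_\e\to\chi u$ weakly in $H^{1/2}$, while $A\xi\cdot\nabla\phi^\delta\to A\xi\cdot\nabla\phi$ strongly in $H^{-1/2}$. Thus \eqref{limiteq} holds in this case too.

By Lemma~\ref{l:identity}, the limit $u$ does not depend on the subsequence, and
\[
\limsup_{\e\to0}\Q(u_\e)\le\lambda\ip fu=\Q(u).
\]
Hence $u_\e\to u$ strongly in $L^2$. If $f$ has compact support, the second moments of $u_\e$ are bounded, so the convergence holds in $L^1$. Since the $R^\e$ are linear contractions, convergence in $L^1$ follows for every $f\in L^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

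We first prove a local statement, which will also be used in Section~\ref{sec:triad}.

\begin{proposition}\label{p:select}
Assume {\rm(S)} or {\rm(T)}, and let $\Omega$ be a connected open set on which the step is finite. Then $R$ fixes at most one probability density $\rho$ vanishing outside $\Omega$, and such a density is positive a.e.\ on $\Omega$. Let $\rho_j$ be invariant densities of \eqref{sde} with $\e=\e_j\to0$, all of whose weak limit points give full mass to $\Omega$. Then $\rho$ exists and $\rho_j\to\rho$ in $L^1$.
\end{proposition}
\begin{proof}
By Corollary~\ref{c:pos}, a nonnegative fixed point of $R$ is either zero a.e.\ or positive a.e.\ on $\Omega$. The operator $R$ is positive and preserves integrals. If $Rg=g$, then $Rg_\pm\ge g_\pm$, and therefore $Rg_\pm=g_\pm$. Let $g$ be the difference of two fixed densities carried by $\Omega$. Then $g_+$ and $g_-$ have the same integral and cannot both be positive a.e.\ on $\Omega$. So $g=0$.

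By tightness and Proposition~\ref{p:compact}, every subsequence of $(\rho_j)$ has a further subsequence which converges weakly and in $L^1_{\rm loc}(\Omega)$. The limit $\rho$ has mass one on $\Omega$, so the convergence holds in $L^1(\R^d)$. As $R^{\e_j}\rho_j=\rho_j$,
\[
\|R\rho-\rho\|_1\le\|R\rho-R^{\e_j}\rho\|_1+2\|\rho-\rho_j\|_1\to0 .
\]
The first part now identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{l:ac}, and Proposition~\ref{p:select} with $\Omega=\R^d$. They show that every sequence of invariant measures with $\e\to0$ converges in total variation to the same measure $\mu=\rho\,d\xi$, which has the stated properties. Distinct ergodic measures are mutually singular, so two of them cannot both be close to $\mu$ in total variation. Hence the invariant measure is unique for small $\e$.
\end{proof}

\section{The Three--Dimensional Model}\label{sec:triad}

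\begin{proof}[Proof of Theorem~\ref{thm:triad}]
(i) We list the subspaces which $B$ maps into themselves. Since $\xi\cdot B=0$, such a line consists of zeros of $B$, so it is a coordinate axis. A plane $n^\perp$ is such a subspace exactly when $n\cdot\xi$ divides $n_1yz+n_2xz-2n_3xy$. This quadratic form must then be degenerate, so $n_1n_2n_3=0$. If $n_1=0$, the condition reads $n_2^2+2n_3^2=0$, which is impossible, and similarly if $n_2=0$. If $n_3=0$, it reads $n_1^2=n_2^2$. Thus the only such planes are $\{x=\pm y\}$, and they contain the $z$--axis. So (H) holds in case (i), and Theorem~\ref{thm:main} applies.

For the other cases put $p=(x+y)/\sqrt2$ and $q=(x-y)/\sqrt2$. In the coordinates $(p,q,z)$ the drift of \eqref{sde} is
\[
\big((z-\e)p,\ -(z+\e)q,\ q^2-p^2-\e z\big).
\]

(ii) If $E$ lies in the $x$--axis, then $2y^2+z^2$ decays exponentially, so invariant measures are carried by that axis. The $y$--axis is treated in the same way. If $E$ lies in the $z$--axis, then $pq$ decays exponentially. An invariant measure carried by the invariant set $\{p\ne0,\,q=0\}$ would satisfy $\E z=\e$, by stationarity of $\log|p|$. It would also satisfy $\E p^2+\e\E z=0$, which is a contradiction. The set $\{p=0,\,q\ne0\}$ is excluded in the same way. On each axis the process is an Ornstein--Uhlenbeck process.

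(iii) By the symmetry $(x,y,z)\mapsto(x,-y,-z)$ we may assume that $\Pi=\{q=0\}$. The sign of $q$ is preserved, and the noise in $p$ has variance $\e s^2$ with $s>0$. The brackets contain the constant fields $\partial_p$ and $\partial_z$. A further bracket of $\partial_z$ with the drift has $q$--component $-q$. So the bracket condition holds within $\Pi$ and off $\Pi$, for $\e=0$ and for $\e>0$. Invariant measures on the half spaces therefore have densities. The process on $\Pi$ is strong Feller and the origin is accessible, so it has a unique invariant measure $\mu_0^\e$.

\emph{The plane.} On $\Pi$ the deterministic flow has $\dot z=-p^2$. Hence its invariant measures, and in particular the limit points of $\mu_0^\e$, are carried by the $z$--axis. Let $0\le\psi\in C_c^\infty(0,\infty)$ and $\phi=\psi(z)\log(p^2+N\e)$. With $t=p^2/(N\e)$,
\begin{multline*}
G_\e\phi=\psi\Big[\frac{2(z-\e)t}{1+t}+\frac{s^2}N\,\frac{1-t}{(1+t)^2}\Big]\\
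+\big(\e L\psi-p^2\psi'\big)\log(p^2+N\e)+O(\sqrt\e)\qquad\text{on }\Pi .
\end{multline*}
Fix $N$ large. For small $\e$ the square bracket is bounded below on the support of $\psi$ by a positive constant; consider $t\le\frac12$ and $t\ge\frac12$ separately. The remaining terms tend to zero in $L^1(\mu_0^\e)$, because $p\to0$ in probability and the moments are bounded. Since $\int G_\e\phi\,d\mu_0^\e=0$, we get $\int\psi\,d\mu_0^\e\to0$. So every limit point is the law of $(0,0,-\sqrt S)$ for some $S\ge0$. Passing to the limit in $\int L|\xi|^{2n}d\mu^\e_0=0$ gives
\[
\E S^n=\big(\tfrac12|\sigma|^2+c(n-1)\big)\,\E S^{n-1}.
\]
These moments determine the stated law.

\emph{The half spaces.} Start from a point with $q>0$, and let $\pi$ be a Krylov--Bogolyubov limit. We have $d\log q=-(z+\e)\,dt$, and $\E\log q_t$ is bounded above. Hence $\int(z+\e)\,d\pi\ge0$. For small $\e$ this fails for $\mu^\e_0$, since $\int z\,d\mu^\e_0\to-\E\sqrt S<0$. So $\pi$ charges $\{q>0\}$, and conditioning gives an invariant measure there. The same argument applies to $\{q<0\}$.

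Let $\mu$ be a weak limit, as $\e\to0$, of invariant measures on a half space. By Lemma~\ref{l:energy}(ii), the translate of $\mu$ by $t\sigma_j$ is within $C|t|$ of $\mu$ in total variation. For some $j$ these translates move the $z$--axis to pairwise disjoint lines, so $\mu$ does not charge the axis. Being invariant under $\varphi_t$, it does not charge $\Pi$. Proposition~\ref{p:select} now gives convergence in total variation. Uniqueness on each half space for small $\e$ follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Two Systems Without Selection}\label{sec:counter}

\subsection{Proof of Theorem~\ref{thm:counter}(a)}
We force a positive part of the mass onto tori which carry a reparametrized linear flow with two stopping points. The time averages of such flows are known to depend delicately on the slope; see Andersson and Guih\'eneuf \cite{AG}.

\emph{Step 1: an attracting cone.} On $\R^{12}$ use the coordinates $w=(w_0,w_1,w_2,w_3)\in\R\times\CC^3$ and $y\in\R\times\CC^2$. Put
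\[
q(w)=(w_0^2-|w_1|^2,\ w_0w_2-w_1^2,\ w_0w_3-w_1w_2),
\]
and define the quadratic field $B_0$ by
\[
\dot w=-\tfrac12q'(w)^Ty+|y|^2e_0,\qquad\dot y=q(w)-w_0y .
\]
It preserves the norm, because $q'(w)w=2q(w)$. It commutes with the rotations $e^{\theta J}$ which multiply $w_k$ by $e^{ik\theta}$ and the components of $y$ by $1,e^{2i\theta},e^{3i\theta}$. It vanishes on the cone
\[
\mathcal C=\{y=0,\ w_k=re^{ik\theta}\ (0\le k\le3):\ r>0,\ \theta\in\R\},
\]
where $q'$ has rank $5$. In the variables $(q,y)$ normal to $\mathcal C$, the linearization is $\dot q=-\frac12q'q'^Ty$, $\dot y=q-ry$. Its eigenvalues have negative real parts.

On the unit sphere modulo rotations, $\mathcal C$ is thus a hyperbolic sink. Take a quadratic Lyapunov function for this sink and extend it homogeneously of degree $0$. After multiplying by a constant, we obtain a rotation invariant function $U\ge0$ such that $\{U\le1\}$ is a closed conic neighborhood of $\mathcal C=\{U=0\}$ in $\R^{12}\setminus\{0\}$. On this neighborhood
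\[
w_0>0,\qquad B_0\cdot\nabla U\le-c|\xi|U,\qquad|\nabla U|^2\le C|\xi|^{-2}U,\qquad|\Delta U|\le C|\xi|^{-2}.
\]

\emph{Step 2: the cone keeps positive mass.} Let $\nu^\e$ be the unique invariant measure for $B_0$ with $A=\sigma=I$. It is rotation invariant. The norm is an autonomous process, so $|\xi|$ has the same law under $\nu^\e$ as under the Gaussian $N(0,I/2)$. Let $\tilde\nu$ be the law of $\e^{-1/3}\xi$. It is invariant for the generator $\mathcal L-\gamma\,\xi\cdot\nabla$, where $\mathcal L=B_0\cdot\nabla+\frac12\Delta$ and $\gamma=\e^{2/3}$.

On $\{U\le1,\ |\xi|\ge1\}$ we have
\[
\mathcal LU^5\le-c|\xi|U^5+C|\xi|^{-2}U^4\le C|\xi|^{-14},\quad\ \mathcal L|\xi|^{-10}=0,\quad\ \mathcal L|\xi|^{-11}=\tfrac{11}2|\xi|^{-13}.
\]
For large $b$, the function $Z=1-(b+2)|\xi|^{-10}+b|\xi|^{-11}-U^5$ therefore satisfies $\mathcal LZ\ge|\xi|^{-13}$ on this region. It is at most $1$, it is negative on the boundary of the region, and it is positive on some closed ball $K$.

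Let $\beta$ be smooth and convex, with $\beta=0$ on $(-\infty,0]$ and $\beta'>0$ on $(0,\infty)$. Extend $\beta(Z)$ by zero. Stationarity gives
\begin{align*}
c\,\tilde\nu(K)\le\int\mathcal L\beta(Z)\,d\tilde\nu&=\gamma\int\beta'(Z)\,\xi\cdot\nabla Z\,d\tilde\nu\\
&\le C\gamma\int_{U\le1}|\xi|^{-10}d\tilde\nu=C\gamma^6\int_{U\le1}|\xi|^{-10}d\nu^\e .
\end{align*}
The probability of going from a point of the unit ball to $K$ in unit time is bounded below, uniformly in $\gamma\in[0,1]$. Hence $\tilde\nu(K)\ge c\,\tilde\nu(|\xi|\le1)\ge c\gamma^6$. Under $\nu^\e$ the variable $|\xi|^{-10}$ has a fixed integrable law. We conclude that $\inf_\e\nu^\e(U\le1)>0$.

Fix a sequence $\e_j\to0$ along which $\nu^{\e_j}$ converges weakly, say to $\nu$. Then $\nu(\{0\})=0$ and $\nu(U\le1)>0$. By Poincar\'e recurrence $\nu(0<U\le1)=0$. So $\nu(\mathcal C)>0$.

\emph{Step 3: coupling two copies.} There is a linear form $g$ on $\R^{12}\times\R^{12}$ whose restriction to $\mathcal C^2$ is
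\[
g=r(1-\cos\theta)^2+r'\sin^2\theta'\,(17-15\cos\theta'),
\]
since only harmonics of order at most three occur. On each torus $g$ is positive, except at $(\theta,\theta')=(0,0)$ and $(0,\pi)$. For $\alpha\in(1,2)$ let
\[
B_\alpha(\xi,\xi')=\big(B_0(\xi),B_0(\xi')\big)+g(\xi,\xi')\,(J\xi,\alpha J\xi').
\]
This field is quadratic and preserves the norm. Let $\mu_\alpha^\e$ be its invariant measure for $A=\sigma=I$. Being unique, it is weakly continuous in $\alpha$.

Let $\alpha=k/n$ in lowest terms, and let $\Gamma$ be the circle group $\{(e^{tJ},e^{\alpha tJ})\}$. Rotate a solution by the element of $\Gamma$ with parameter $-\int_0^tg\,ds$. The result solves the equation with $g=0$, driven by another Brownian motion. Hence $\mu_\alpha^\e$ and $\nu^\e\otimes\nu^\e$ have the same image on $\R^{24}/\Gamma$.

Any limit point of $\mu_\alpha^{\e_j}$ therefore has the same image as $\nu\otimes\nu$. It is also invariant under $B_\alpha$, whose flow on $\mathcal C^2$ is $(\dot\theta,\dot\theta')=g\,(1,\alpha)$. Almost every $\Gamma$--orbit in $\mathcal C^2$ misses the zeros of $g$. On such an orbit, the conditional law must be proportional to $dt/g$.

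Choose a continuous $\phi_0\ge0$ with compact support in $\{U<1\}^2$, invariant under both rotations, such that $\int\phi_0\,d(\nu\otimes\nu)=1$. Let $\phi=\frac12\phi_0\,(1+\mathrm{Re}\,w_1'/w_0')$. We have shown that
\begin{equation}\label{Ialpha}
I(\alpha):=\lim_{j\to\infty}\int\phi\,d\mu_\alpha^{\e_j}=\int\phi_0\,p_\alpha\,d(\nu\otimes\nu),
\end{equation}
where $p_\alpha$ is the average of $\frac12(1+\cos\theta')$ over the $\Gamma$--orbit with weight $1/g$.

\emph{Step 4: the parity of $n$.} A $\Gamma$--orbit meets $\{\theta'=0\}$ at the points $\theta\in\frac{2\pi}k(u+\Z)$, and meets $\{\theta'=\pi\}$ at the points $\theta\in\frac{2\pi}k(u+\frac n2+\Z)$. Under $\nu\otimes\nu$ the parameter $u$ is uniform on $[0,1)$ and independent of $(r,r')$. Cut the orbit into $2k$ arcs centered at these points.

On the arc $(\delta+t,\alpha t)$, where $|\alpha t|\le\pi/2$ and $|\delta|\le\pi$, we have $g\ge c(\delta^4+t^2)$. Hence $\int dt/g\le C\delta^{-2}$. Near $(0,0)$ we have $g\sim\frac r4\theta^4+2r'\theta'^2$. The substitution $t=\delta^2s$ shows that $\int dt/g\sim c_1\delta^{-2}$ as $\delta\to0$, with $c_1=c_1(r,r',\alpha)$, and that this weight concentrates at $\theta'=0$. Near $(0,\pi)$ the coefficient $2r'$ becomes $32r'$, so $c_1$ becomes $c_1/4$.

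Recall that $\sum_{j\in\Z}(u+j)^{-2}=\pi^2/\sin^2\pi u$. By dominated convergence, as $n\to\infty$,
\[
p_\alpha=\frac{\sin^{-2}\pi u}{\sin^{-2}\pi u+\frac14\sin^{-2}\pi(u+\frac n2)}+o(1)
\]
for almost every $(u,r,r')$. The fraction equals $\frac45$ for even $n$. For odd $n$ it equals $4/(4+\tan^2\pi u)$, whose mean is $\frac23$. By \eqref{Ialpha}, each of the inequalities $I(\alpha)>\frac34$ and $I(\alpha)<\frac7{10}$ holds on a dense set of rationals.

It follows that, for every $j_0$, the two sets
\[
\bigcup_{j\ge j_0}\Big\{\alpha:\int\phi\,d\mu^{\e_j}_\alpha>\tfrac34\Big\},\qquad\bigcup_{j\ge j_0}\Big\{\alpha:\int\phi\,d\mu^{\e_j}_\alpha<\tfrac7{10}\Big\}
\]
are open and dense in $(1,2)$. By Baire's theorem some $\alpha$ lies in all of them. For this $\alpha$ the measures $\mu_\alpha^\e$ do not converge.\qed

\subsection{Proof of Theorem~\ref{thm:counter}(b)}
At step three there can be first integrals of small energy which oscillate very fast along the damping. We use them to move the axis of a rotation. This produces a geometric phase of order one, in the sense of Berry \cite{Berry}. Infinitely many such phases, of alternating signs, become active one after another as $\e\to0$.

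\emph{Step 1: the system.} The state is $(b,v)$, with $b=(x_1,x_2,y)\in\R^3$ and $v=(v_1,v_2)\in\CC^2$. We take $A=I$. All real coordinates except $y$ are forced independently, with variance $3$ for $\mathrm{Re}\,v_2$ and variance $1$ for the others. Put
\[
h=|x|^2-1,\qquad H=y+h^3x_1,\qquad K=|b|^2-H^2-1,\qquad B_0(b)=b\times\nabla H .
\]
The field $B_0$ satisfies \eqref{cons}, and $H$ and $K$ are first integrals of it. On $O=\{|h|<h_0,\ |y|<3\}$, with $h_0$ small,
\[
K=h+O(h^3),\qquad\nabla_xH=O(h^2),\qquad b\cdot\nabla H=H+O(h^2).
\]
Fix a real $\psi\in C_c^\infty(1,2)$ with $\int\psi^2=1$. Let $\eta_n=2^{-n}\eta$ for $n\ge0$, where $\eta$ is small and will be chosen later. Define
\[
\zeta_n=\eta_n\,\psi(K/\eta_n)\,\psi(H)\exp\big(i(-1)^nH/\eta_n^3\big)\ \text{ on }O,\qquad\zeta_n=0\ \text{ elsewhere}.
\]
These are smooth first integrals of $B_0$. Their supports are disjoint and contained in the slabs $\{\eta_n/2\le h\le3\eta_n\}$. Uniformly in $n$ and $\eta$,
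\begin{equation}\label{zeta}
\nabla_x\zeta_n=O(1),\qquad b\cdot\nabla\zeta_n=i(-1)^n\eta_n^{-3}H\zeta_n+O(1).
\end{equation}
Given numbers $s_n>0$, let $B^N$ be the field
\[
\dot b=B_0(b),\qquad\dot v=i\sum_{n=0}^Ns_n|\zeta_n|^2\,(v_1+\bar\zeta_nv_2)\,(1,\zeta_n).
\]
The matrix acting on $v$ is skew-Hermitian, so \eqref{cons} holds. If $s_n\to0$ fast enough, $B=B^\infty$ is smooth.

To see that the step is at most three, it suffices to find brackets with a nonzero $y$--component. That component of $B_0$ is $-h^3x_2$. Except at $x=(\pm1,0)$, this function has a nonzero derivative of order $1$, $2$ or $3$. At $x=(\pm1,0)$ we have $B_0=(0,\mp1,0)$, and the $y$--component of $[B_0,\partial_{x_1}^3B_0]$ has modulus $48$. Moreover $\partial_{x_2}^7(h^3x_2)=7!$. So H\"ormander's condition holds for each $\e>0$, and all invariant measures have densities.

\emph{Step 2: traces on the cylinder $\{h=0\}$.} Let $\mu=\rho\,d\xi$ be any invariant measure for any $B^N$ and any $\e$. Let $\omega(y)=y\psi(y)^2$. For a function $F$, let $T_\mu[F](t)$ be the density at $t$ of the image of $\omega F\mu$ under $h$. We use polar coordinates in $x$. By Lemma~\ref{l:energy}(ii) the density of $h$ is bounded in $W^{1,1}(-\frac12,\frac12)$, so $\mu(|h|\le t)\le Ct$. The same lemma and H\"older's inequality give, for $|t|\le\frac12$,
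\begin{equation}\label{holder}
\begin{split}
|T_\mu[F](t)-T_\mu[F](0)|&\le C\int_{|h|\le|t|}|\nabla_x(F\rho)|\\
&\le C|t|^{1/4}\big(\|F\|_{L^4(\mu)}+\|\nabla_xF\|_{L^{4/3}(\mu)}\big).
\end{split}
\end{equation}
The constants do not depend on $\e$, $\eta$, $N$ or $(s_n)$.

The number $T_\mu[1](0)$ depends only on the law of $b$, which is invariant for the autonomous equation of $b$. We claim that
\begin{equation}\label{trace}
T_\mu[1](0)\ge c_0>0\qquad\text{for all small }\e .
\end{equation}
Otherwise, by Proposition~\ref{p:compact} and \eqref{holder}, the densities of $b$ would have an $L^1$ limit $u$, with $\nabla_x\sqrt u\in L^2$, whose trace vanishes on $\{h=0,\ \omega>0\}$. The functions $\ell_\delta$ of Corollary~\ref{c:pos} would have zero trace there as well. But by that corollary $\ell_\delta\to1$ and $\nabla_x\ell_\delta\to0$ in $L^2_{\rm loc}$, so their traces tend to $1$. This proves \eqref{trace}.

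\emph{Step 3: the phase.} Fix $N<\infty$, and let $\mu^\e$ be any invariant measure for $B^N$. Let $g(b)$ be smooth and bounded, and let $f=\int_0^\infty e^{-2t}\E_b\,g(b_{t/\e})\,dt$. Then $(2-L_\e)f=g$, $|f|\le\frac12\|g\|_\infty$, and $f$ is smooth by hypoellipticity. We show that
\begin{equation}\label{phase}
\int g\,(v_2^2-1)\,d\mu^\e=-2i\,\one_{\{N\text{ even}\}}\,T_{\mu^\e}[fv_2^2](0)+O\big(\|g\|_\infty\eta^{1/4}\big)+o(1).
\end{equation}
Here $o(1)$ refers to $\e\to0$, and the constant in $O(\cdot)$ does not depend on $\e$, $\eta$, $N$ or $(s_n)$.

We may assume $\|g\|_\infty\le1$. The stationarity identities below are justified by inserting $\chi^2$ and letting $\chi\to1$. Applied to $f$ and $f^2$, they give $\int2f\,d\mu^\e=\int g\,d\mu^\e$ and $\int|\nabla_xf|^2d\mu^\e\le1$. Put
\[
\zeta=\sum_{n\le N}\zeta_n,\qquad w=v_2-\zeta v_1,\qquad z=v_1+\bar\zeta v_2,\qquad\text{so that}\quad v_1=\frac{z-\bar\zeta w}{1+|\zeta|^2}.
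\]
Then $w$ is a first integral of $B^N$. Also $\dot z=i\Omega z$ along $B^N$, where $\Omega$ is a first integral which is positive wherever $\zeta\ne0$. The choice of the variances gives
\[
L_\e(fw^2)=-gw^2+2f+\tfrac12f\Delta_xw^2+\nabla_xf\cdot\nabla_xw^2+2fwv_1\,b\cdot\nabla\zeta .
\]
We integrate this against $\mu^\e=\rho^\e d\xi$. The left side gives zero. The first two terms on the right give $-\int g(v_2^2-1)\,d\mu^\e+O(\eta)$. The next two give
\[
\tfrac12\int\nabla_xw^2\cdot(\rho^\e\nabla_xf-f\nabla_x\rho^\e)\,d\xi=O(\eta^{1/4}),
\]
since $|\nabla_xw^2|\le C|v|^2\one_{\{|h|\le3\eta\}}$ by \eqref{zeta}. Up to an error $O(|v|^2)\one_{\{|h|\le3\eta\}}$, the last term equals
\begin{equation}\label{twoterms}
2i\sum_{n\le N}(-1)^n\frac{\eta_n^{-3}H}{1+|\zeta|^2}\,f\,\big(\zeta_nwz-|\zeta_n|^2w^2\big).
\end{equation}

The part of \eqref{twoterms} containing $z$ has integral $o(1)$. Indeed, along subsequences $\rho^\e$ converges in $L^1$ with bounded moments, by Proposition~\ref{p:compact}, and $f$ converges weakly-$*$ in $L^\infty$. Both limits are first integrals. Composing the limiting integrand with the flow multiplies it by $e^{i\Omega t}$ and does not change its integral. Averaging in $t$ shows that this integral is zero.

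For the other part, note that $\eta_n^{-3}H|\zeta_n|^2=\eta_n^{-1}\psi(K/\eta_n)^2\omega(H)$. We may replace $K$, $H$ and $w^2/(1+|\zeta|^2)$ by $h$, $y$ and $v_2^2$. The error is $O(|v|^2)$ on the $n$th slab, and the slabs have bounded overlap. The integral of what remains is
\[
-2i\sum_{n\le N}(-1)^n\int\eta_n^{-1}\psi(t/\eta_n)^2\,T_{\mu^\e}[fv_2^2](t)\,dt .
\]
By \eqref{holder}, the $n$th integral is $T_{\mu^\e}[fv_2^2](0)+O(\eta_n^{1/4})$. This proves \eqref{phase}.

\emph{Step 4: choice of the parameters.} Let $g_*=\kappa(h)\omega(y)$, where $\kappa$ is a smooth probability density. By \eqref{holder} we can take $\kappa$ supported so near $0$ that
\[
\Big|\int g_*F\,d\mu^\e-T_{\mu^\e}[F](0)\Big|<\frac{c_0}{10}\qquad\text{for }F=1\text{ and }F=v_2^2 .
\]
Next choose $\eta$ so that the $O(\cdot)$ term in \eqref{phase} is less than $c_0/20$ for both $g=1$ and $g=g_*$. Let $\Xi=v_2^2-1+ig_*v_2^2$.

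Suppose that $N$ is even. Then \eqref{phase} with $g=1$ and $f=\frac12$ gives $|\int\Xi\,d\mu^\e|<c_0/5$ for all small $\e$. Suppose that $N$ is odd. Then \eqref{phase} and \eqref{trace} give $|\int(v_2^2-1)\,d\mu^\e|<c_0/10$ and $|\int g_*v_2^2\,d\mu^\e|>4c_0/5$. So $|\int\Xi\,d\mu^\e|>7c_0/10$ for all small $\e$.

We now choose the $s_n$ inductively. Given $s_0,\dots,s_N$, pick $\e_N<2^{-N}$ at which the relevant strict inequality holds for every invariant measure of $B^N$. By the first paragraph of Section~\ref{sec:noise}, it holds at $\e_N$ for every invariant measure of $B^\infty$ as well, provided $s_{N+1},s_{N+2},\dots$ are small enough. Each $s_n$ is subject to finitely many smallness conditions, including the one for smoothness. For the resulting field $B$, the numbers $|\int\Xi\,d\mu^{\e_N}|$ are alternately below $c_0/5$ and above $7c_0/10$. Since the moments are uniformly bounded, $\mu^\e$ has no weak limit.\qed

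\end{document}
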